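\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\rk}{\mathrm{rk}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}

\title{The real rank of monomials via projection to a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carlini, Kummer, Oneto and Ventura proved that a monomial in at least two variables has the same Waring rank over $\RR$ and over $\CC$ exactly when its least exponent $a_0$ is one. We give a short, self-contained proof, which reduces the problem to Rolle's theorem for a single polynomial. It also shows that the two ranks differ by at least $a_0-1$.
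\end{abstract}

\maketitle

\section{Introduction}

Let $\KK$ be $\RR$ or $\CC$, and let $F\in S=\KK[x_0,\ldots,x_n]$ be a form of degree $d$. Its {\it Waring rank} $\rk_\KK(F)$ is the least number of summands in an expression
\[
F=\sum_{j=1}^r c_jL_j^d
\]
with scalars $c_j\in\KK$ and linear forms $L_j\in S$; for the history of this notion we refer to \cite{IK}. Throughout the paper, $n\geq1$ and
\[
M=x_0^{a_0}\cdots x_n^{a_n},\qquad 1\leq a_0\leq\cdots\leq a_n,\qquad N=\prod_{i=1}^n(a_i+1).
\]

Carlini, Catalisano and Geramita \cite{CCG} showed that $\rk_\CC(M)=N$. For $n=1$, Boij, Carlini and Geramita \cite{BCG} found $\rk_\RR(M)=a_0+a_1$, using the fact that a polynomial whose roots are real and simple cannot miss two consecutive terms. For every $n$, Carlini, Kummer, Oneto and Ventura \cite[Theorem 3.5]{CKOV} proved that $\rk_\RR(M)=\rk_\CC(M)$ if and only if $a_0=1$. They also bounded the real rank from above, and their bound was later improved by Han and Moon \cite{HM}.

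The harder implication in \cite{CKOV} has three ingredients. The first is the formula for the complex rank. The second is the theorem of Buczy\'nska, Buczy\'nski and Teitler \cite[Theorem 1]{BBT} that every minimal complex decomposition of $M$ comes from a complete intersection of a special shape. This rests on an analysis of Hilbert functions, as does its recent extension in \cite{BS}. The third is a computation with the trace form, showing that such a complete intersection has a non-real point when $a_0\geq2$.

The proof given here assumes none of these. We take an arbitrary decomposition of $M$ and project its points to a line. Comparing two characteristic polynomials shows that the equation of the projected points misses a block of consecutive terms if the decomposition is short. The two-variable argument of \cite{BCG} then applies. In this way we recover $\rk_\CC(M)=N$ and obtain
\[
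\rk_\RR(M)\geq \rk_\CC(M)+a_0-1,
\]
which appears to be new for $n\geq2$ and $a_0\geq3$. For the easier implication we keep the construction of \cite{CKOV} and verify it directly.

\smallskip

Section \ref{background} fixes notation and proves three standard lemmas. In Section \ref{ranks}, we check the known upper bounds in Proposition \ref{upper} and carry out the projection, which is the new step, in Proposition \ref{gap}. The lower bounds follow in Theorem \ref{lower}, and the characterization in Theorem \ref{main}.

\section{Background}\label{background}

Let $T=\KK[X_0,\ldots,X_n]$ act on $S$ with $X_i$ acting as $\partial/\partial x_i$, and write $F^\perp\subset T$ for the annihilator of a form $F$. For any nonnegative exponents,
\[
(x_0^{k_0}\cdots x_n^{k_n})^\perp=(X_0^{k_0+1},\ldots,X_n^{k_n+1}).
\]
We write $I_\XX\subset T$ for the homogeneous ideal of a finite set $\XX\subset\PP^n$. Only the easy half of the Apolarity Lemma \cite[Lemma 1.15]{IK} is needed.

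\begin{lemma}\label{apolarity}
Let $F=\sum_j c_jL_j^d$, let $p_j\neq 0$ be the coefficient vector of $L_j$, and let $\XX$ be the set of points $[p_j]$. Then $I_\XX\subset F^\perp$.
\end{lemma}

\begin{proof}
A form $H\in T$ of degree $e\leq d$ sends $L_j^d$ to $\frac{d!}{(d-e)!}H(p_j)L_j^{d-e}$, and a form of larger degree sends it to zero.
\end{proof}

The next lemma contains everything we use about the order of the real numbers; compare \cite[Lemmas 4.1 and 4.2]{BCG}.

\begin{lemma}\label{rolle}
Let $g\in\RR[t]$ have degree $s$ and $s$ distinct real roots, and let $0\leq m<s$.
\begin{enumerate}
\item For some $c\in\RR$, the coefficient of $t^m$ in $g(t+c)$ is zero.
\item The coefficients of $t^m$ and $t^{m+1}$ in $g$ are not both zero.
\end{enumerate}
\end{lemma}

\begin{proof}
By Rolle's theorem, the $s-m$ roots of $g^{(m)}$ are real and simple. For (1), take $c$ to be one of them. Statement (2) says that $0$ is not a multiple root of $g^{(m)}$.
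\end{proof}

Finally, the characteristic polynomial of a linear map is divisible by that of any map it induces on a quotient. We need this over the local ring $\KK[X_0]/(X_0^b)$, where the usual proof works.

\begin{lemma}\label{divides}
Let $R$ be a local ring and $\pi:U\to V$ a surjection of free $R$-modules of finite rank. If $u\in\mathrm{End}_R(U)$ and $v\in\mathrm{End}_R(V)$ satisfy $\pi u=v\pi$, then $\det(t-v)$ divides $\det(t-u)$ in $R[t]$.
\end{lemma}

\begin{proof}
Since $\pi$ is surjective modulo the maximal ideal, some maximal minor of its matrix is a unit. Thus part of a basis of $U$ maps to a basis of $V$. Subtracting combinations of these vectors from the remaining ones turns the latter into a basis of $\ker\pi$. The matrix of $u$ is now block triangular, with the matrix of $v$ as a diagonal block.
\end{proof}

\section{Ranks of monomials over $\RR$ and $\CC$}\label{ranks}

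From now on, $d=a_0+\cdots+a_n$. We begin with the upper bounds. The complex decomposition below is the one in \cite[Section 2]{BBT}, and the real one uses the grid of \cite[Theorem 3.1]{CKOV}.

\begin{proposition}\label{upper}
We have $\rk_\CC(M)\leq N$ and $\rk_\RR(M)\leq\prod_{i=1}^n(a_i+a_0)$.
\end{proposition}

\begin{proof}
Suppose that, for $i=1,\ldots,n$, we have a finite set $Z_i\subset\KK$ and weights $w_i:Z_i\to\KK$ whose moments $\mu_i(k)=\sum_{z\in Z_i}w_i(z)z^k$ satisfy
\begin{equation}\label{moments}
\mu_i(k)=\delta_{k,a_i}\qquad\text{for }0\leq k\leq a_i+a_0.
\end{equation}
Then $\rk_\KK(M)\leq\prod_i|Z_i|$, because
\[
\sum_{z\in Z_1\times\cdots\times Z_n}w_1(z_1)\cdots w_n(z_n)\,(x_0+z_1x_1+\cdots+z_nx_n)^d=\binom{d}{a_0,\ldots,a_n}M.
\]
Indeed, a monomial $x_0^{k_0}\cdots x_n^{k_n}$ of degree $d$ has coefficient $\binom{d}{k_0,\ldots,k_n}\prod_{i=1}^n\mu_i(k_i)$ on the left. This is zero if $k_i<a_i$ for some $i\geq1$. Otherwise $a_i\leq k_i\leq a_i+a_0$ for all $i\geq1$, and \eqref{moments} applies to every factor.

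Over $\CC$, let $Z_i$ consist of the $(a_i+1)$-th roots of unity and put $w_i(z)=z/(a_i+1)$. Then \eqref{moments} holds since $a_0\leq a_i$.

Over $\RR$, put $e=a_i+a_0$. Lemma \ref{rolle}(1) gives a monic polynomial $h$ of degree $e$ with $e$ distinct real roots and no term $t^{a_i}$. Let $Z_i$ be its set of roots. The conditions \eqref{moments} with $k<e$ form an invertible Vandermonde system, which determines $w_i$. The last condition follows, as $\mu_i(e)=\sum_{z\in Z_i}w_i(z)h(z)=0$.
\end{proof}

We now project to a line.

\begin{proposition}\label{gap}
Let $p_1,\ldots,p_s\in\{1\}\times\KK^n$ be distinct, let $\XX=\{[p_1],\ldots,[p_s]\}$, and suppose that, for some $b\geq1$,
\[
I_\XX\subset J:=(X_0^b,X_1^{a_1+1},\ldots,X_n^{a_n+1}).
\]
Choose a linear form $\ell\in\KK[X_1,\ldots,X_n]$ whose values $\lambda_j=\ell(p_j)$ are distinct, and write
\[
g(t)=\prod_{j=1}^s(t-\lambda_j)=\sum_{m=0}^s g_mt^m.
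\]
Then $s\geq N$, and $g_m=0$ for every $m\geq 0$ with $s-b<m<N$.
\end{proposition}

\begin{proof}
We compute the characteristic polynomial of multiplication by $\ell$ on $A=T/I_\XX$ and on its quotient $B=T/J$.

The substitution $H\mapsto\big(H(X_0p_1),\ldots,H(X_0p_s)\big)$ identifies $A$ with a $\KK[X_0]$-submodule of $\KK[X_0]^s$. Hence $A$ is free over $\KK[X_0]$. Its rank is $s$, because $1,\ell,\ldots,\ell^{s-1}$ are independent by Vandermonde's determinant. A basis of $A$ is therefore a basis of $\KK(X_0)^s$, where $\ell$ acts diagonally with entries $\lambda_jX_0$. So the characteristic polynomial of $\ell$ on $A$ is
\[
\chi=\prod_{j=1}^s(t-\lambda_jX_0)=\sum_{m=0}^s g_mX_0^{s-m}t^m.
\]

The ring $B$ is free over $R=\KK[X_0]/(X_0^b)$, with basis the $N$ monomials $X_1^{k_1}\cdots X_n^{k_n}$, $0\leq k_i\leq a_i$. Multiplication by $\ell$ sends each of them to a combination of basis monomials of higher degree. So the characteristic polynomial of $\ell$ on $B$ is $t^N$.

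By Lemma \ref{divides}, applied to $A/X_0^bA\to B$, the polynomial $t^N$ divides $\chi$ in $R[t]$. Since $\chi$ is monic, $s\geq N$. For $m<N$ we get $g_mX_0^{s-m}=0$ in $R$, which forces $g_m=0$ when $s-m<b$.
\end{proof}

To apply this, we remove the summands not involving $x_0$ by one differentiation. This device corresponds to the passage from $I_\XX$ to $I_\XX:X_0$ in \cite{CCG}.

\begin{theorem}\label{lower}
We have $\rk_\CC(M)\geq N$ and $\rk_\RR(M)\geq N+a_0-1$.
\end{theorem}

\begin{proof}
Write $M=\sum_{j=1}^r c_jL_j^d$ over $\KK$, with the $L_j$ nonzero and pairwise non-proportional. After reordering and rescaling, the coefficient of $x_0$ in $L_j$ is $1$ for $j\leq s$ and $0$ for $j>s$. Let $p_1,\ldots,p_s$ be the coefficient vectors of $L_1,\ldots,L_s$.

If $s=r$, then Lemma \ref{apolarity} gives the hypothesis of Proposition \ref{gap} with $b=a_0+1$. If $s<r$, it gives the hypothesis with $b=a_0$, when applied to
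\[
a_0\,x_0^{a_0-1}x_1^{a_1}\cdots x_n^{a_n}=\frac{\partial M}{\partial x_0}=d\sum_{j=1}^s c_jL_j^{d-1}.
\]
In both cases $s-b<r-a_0$. Hence $r\geq s\geq N$, and there is a polynomial $g$ of degree $s$, with $s$ distinct roots in $\KK$, which has no term $t^m$ with $r-a_0\leq m<N$.

If $\KK=\RR$, then by Lemma \ref{rolle}(2) the terms $t^{N-2}$ and $t^{N-1}$ cannot both be missing (note that $N\geq2$). Therefore $r-a_0\geq N-1$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.5]{CKOV}}]\label{main}
Let $M=x_0^{a_0}\cdots x_n^{a_n}$, where $n\geq1$ and $1\leq a_0\leq\cdots\leq a_n$. The equality $\rk_\RR(M)=\rk_\CC(M)$ holds if and only if $a_0=1$.
\end{theorem}

\begin{proof}
By Proposition \ref{upper} and Theorem \ref{lower}, we have $\rk_\CC(M)=N$ and
\begin{equation}\label{bounds}
N+a_0-1\leq\rk_\RR(M)\leq\prod_{i=1}^n(a_i+a_0).
\end{equation}
If $a_0=1$, both bounds equal $N$. If $a_0\geq2$, the lower bound exceeds $N$.
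\end{proof}

\begin{remark}
Proposition \ref{gap} says that the binary form $\prod_j(Y-\lambda_jX_0)$, which defines the projection of $\XX$ to $\PP^1$, lies in $(X_0^b,Y^N)$. This is the annihilator of the binary monomial $x_0^{b-1}y^{N-1}$. When $s=N$ and $b\geq3$, the relations $g_{N-1}=g_{N-2}=0$ give $\sum_j\ell(p_j)^2=0$. With $X_1$ in place of $\ell$, this is the vanishing trace in the proof of \cite[Theorem 3.4]{CKOV}, which is the closest antecedent of our argument.
\end{remark}

\begin{example}
For $n=1$, both bounds in \eqref{bounds} equal $a_0+a_1$, so we recover the theorem of \cite{BCG}. For $x_0^3x_1^3x_2^3$, the complex rank is $16$ and the real rank is at least $18$. Neither bound is sharp in general. For $x_0^2x_1^2x_2^2$ they are $10$ and $16$, whereas the real rank is at least $11$ by \cite[Example 6.7]{MMSV} and at most $13$ by \cite[Proposition 3.6]{CKOV}.
\end{example}

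\end{document}
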